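# Over-the-Air Computation of Gaussian Sums at Every Bandwidth Ratio: Distortion Accumulation and the Price of Mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ users who observe independent Gaussian sources and share a Gaussian multiple-access channel, with signal-to-noise ratio $P$ and $\ell$ channel uses per source sample. The receiver estimates the sum of the sources. Uncoded transmission is optimal when $\ell=1$. For other ratios, the least distortion $D^*$ has been open since the work of Nazer and Gastpar in 2007. We determine it in two limits. (i) At high SNR, we find $\lim P^\ell D^*$ for every $K$ and every $\ell$. For all $\ell<2$ other than $1$, this limit exceeds the cut-set bounds by a power of $K$, and it is discontinuous at $\ell=1$. (ii) With many users and $\log P/\log K\to\zeta$, the largest fraction of the variance of the sum that can be recovered tends to $\min\{1,\ell(2+\zeta)\}$, whereas the cut-set bounds allow all of it. The converses hold for arbitrary codes. They exhibit an analogue of the distortion accumulation principle, found by Yang, Grover and Kar for wired trees, in a channel that has no intermediate nodes. The matching schemes are hybrid digital-analog codes built on one random lattice.

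## I. Introduction

When a sum of Gaussian sources is computed over a wired tree, distortion accumulates. Yang, Grover and Kar [1] showed that the errors created on different links are orthogonal, so that they add. They charged each link for its *incremental* distortion rather than for the total error, and obtained outer bounds stronger than the cut-set bound.

A wireless channel appears to escape this effect, because it performs the addition itself. With one channel use per source sample, the users send their samples uncoded and meet the cut-set bound [2]. No user quantizes, so there is nothing to accumulate.

Does distortion accumulate over the air when the bandwidths do not match? Nazer and Gastpar [2] studied this mismatched problem and left a gap between their inner and outer bounds. Bandwidth compression, $\ell<1$, is of particular interest in federated learning, where long vectors are summed over few channel uses [3].

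We show that it does accumulate, and we find by how much. Let $D^*(P,\ell)$ be the least mean-square error per sample for unit-variance sources. We prove that

$$
\lim_{P\to\infty}P^{\ell}D^*(P,\ell)=c_K(\ell):=
\begin{cases}
K^{2-2\ell}, & 0<\ell\le \tfrac12,\\
K, & \tfrac12\le \ell<1,\\
1, & \ell=1,\\
K^{2-\ell}, & 1<\ell\le 2,\\
1, & \ell\ge 2.
\end{cases}\tag{1}
$$

Both one-sided limits of $c_K$ at $\ell=1$ equal $K$. Thus an arbitrarily small mismatch, in either direction, multiplies the constant by nearly the number of users.

The main difficulty is that the channel has no links on which to measure incremental distortion. We create one in the analysis. We blur each user's source and codeword with Gaussian noise, and compare an observer who sees all the blurred pairs with one who sees only their sum. Integrating the resulting incremental distortion over the noise level gives a lower bound on the capacity that the code wastes.

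The technical contributions are the following:

- a distortion accumulation theorem for the multiple-access channel, with explicit outer bounds valid at every blocklength;
- a lattice scheme that meets these bounds at high SNR for every bandwidth ratio;
- the limit of $D^*/K$ as the number of users grows.

### A. Related Works

In our normalization, [2] proves $D^*\ge K(1+KP)^{-\ell}$ and achieves $(1/K+P)^{-\ell}$ for integer $\ell$, using the modulo-lattice modulation of Kochman and Zamir [4]. Together with the elementary single-user cut, this gives (1) at integer $\ell$, and we claim no novelty there. For general $\ell$, one can combine a common lattice quantizer [5] with compute-and-forward [6], which gives the constant $K^2$.

Soundararajan and Vishwanath [7] studied the difference of two correlated sources. Dong, Sun and Jafar [8] recently studied the degrees of freedom of over-the-air computation in MIMO networks, a measure that does not detect the constant in (1). To our knowledge, no earlier converse for the present problem improves on the cut-set bounds.

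Our converse, like that of [1], charges for incremental distortion, and it uses several known tools. The relation between entropy and minimum mean-square error (MMSE) is from [9], [10]. Verdú and Guo [11] used it, with the additivity of independent errors, to prove the entropy power inequality. Our normalized errors are finite-scale versions of the MMSE dimension of Wu and Verdú [12]. The idea that addition increases entropy according to local dimension appears in the work of Tao [13] and Hochman [14]. The harmonic sum in Section V resembles the accounting in the streaming lower bound of [15]. The new step here is to follow the source coordinates and the codeword coordinates *separately* along a ray of noise levels.

The inner bound combines modulo-lattice modulation with hybrid digital-analog superposition [16]. Its analysis uses lattice averaging and a change of measure in the manner of [17], [18].

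Section II gives the model. Section III contains the accumulation theorem and the outer bounds. Section IV gives the inner bound and proves (1). Section V treats many users, and Section VI concludes. Longer proofs are in the appendices.

### B. Notation and Preliminary Results

Vectors are bold, logarithms are natural, and $x^+=\max\{x,0\}$. We write $\operatorname{mmse}(\mathbf a|\mathbf w)=\mathbb E\|\mathbf a-\mathbb E[\mathbf a|\mathbf w]\|^2$, without normalization. The symbols $\mathbf g,\mathbf g'$, with or without subscripts, denote independent standard Gaussian vectors.

We use three textbook facts [19]. The Gaussian law maximizes entropy under a second-moment constraint. If $\mathbf a\sim\mathcal N(\mathbf 0,v\mathbf I_k)$, then

$$
I(\mathbf a;\mathbf w)\ge \frac k2\log\frac{kv}{\operatorname{mmse}(\mathbf a|\mathbf w)}.\tag{2}
$$

For independent vectors $\mathbf t_1,\dots,\mathbf t_K$ in $\mathbb R^d$ with finite entropies, the entropy power inequality gives

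$$
h\Big(\sum_j\mathbf t_j\Big)\ge \frac1K\sum_j h(\mathbf t_j)+\frac d2\log K.\tag{3}
$$

The first lemma is the accumulation identity of [1] at a single node.

**Lemma 1.** Let $(\mathbf a_j,\mathbf w_j)$, $1\le j\le q$, be independent pairs with $\mathbb E\|\mathbf a_j\|^2<\infty$. Let $\mathbf a=\sum_j\mathbf a_j$, and let $\mathbf w$ be a function of $\mathbf w_1,\dots,\mathbf w_q$. Then

$$
\operatorname{mmse}(\mathbf a|\mathbf w)=\sum_j\operatorname{mmse}(\mathbf a_j|\mathbf w_j)+\mathbb E\big\|\mathbb E[\mathbf a|\mathbf w_1,\dots,\mathbf w_q]-\mathbb E[\mathbf a|\mathbf w]\big\|^2 .
$$

*Proof.* The errors $\mathbf a_j-\mathbb E[\mathbf a_j|\mathbf w_j]$ are independent and centered. Each is orthogonal to every square-integrable function of $\mathbf w_1,\dots,\mathbf w_q$. ∎

**Lemma 2** ([9], [10]). Let $(\mathbf a,\mathbf b)\in\mathbb R^k\times\mathbb R^n$ have finite second moments, and let $\mathbf t=(\mathbf a+\sqrt\sigma\,\mathbf g,\ \mathbf b+\sqrt\tau\,\mathbf g')$. Then $h(\mathbf t)$ is continuously differentiable in $\sigma,\tau>0$, and

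$$
2\sigma\frac{\partial h(\mathbf t)}{\partial\sigma}=k-\frac{\operatorname{mmse}(\mathbf a|\mathbf t)}{\sigma},\qquad
2\tau\frac{\partial h(\mathbf t)}{\partial\tau}=n-\frac{\operatorname{mmse}(\mathbf b|\mathbf t)}{\tau}.
$$

Both right-hand sides are nonnegative, and both errors are nondecreasing in $\sigma$ and in $\tau$.

## II. System Model and Problem Formulation

There are $K\ge2$ users. User $j$ observes $\mathbf s_j\sim\mathcal N(\mathbf 0,\mathbf I_k)$, independently of the others, and sends $\mathbf x_j=f_j(\mathbf s_j)\in\mathbb R^n$ with $\mathbb E\|\mathbf x_j\|^2\le nP$. The maps $f_j$ are arbitrary and may differ between users. The receiver observes

$$
\mathbf y=\mathbf x+\mathbf z,\qquad \mathbf x=\sum_j\mathbf x_j,\qquad \mathbf z\sim\mathcal N(\mathbf 0,\mathbf I_n),
$$

and forms an estimate $\hat{\mathbf u}$ of $\mathbf u=\sum_j\mathbf s_j$. The distortion is $\frac1k\mathbb E\|\mathbf u-\hat{\mathbf u}\|^2$. We define $D^*(P,\ell)$ as its infimum over all $k$, all $n\le \ell k$, and all codes. We may assume $\mathbb E\mathbf x_j=\mathbf 0$.

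Suppose a code has distortion at most $D$. Write $\mathbf s=(\mathbf s_1,\dots,\mathbf s_K)$ and define the *wasted information*

$$
W=I(\mathbf s;\mathbf y|\mathbf u).
$$

We have $I(\mathbf u;\mathbf y)+W=I(\mathbf s;\mathbf y)=h(\mathbf y)-h(\mathbf z)$. Hence (2) gives

$$
\frac k2\log\frac KD+W\le\frac n2\log(1+KP).\tag{4}
$$

Revealing all sources except $\mathbf s_j$ to the receiver shows that

$$
\operatorname{mmse}(\mathbf s_j|\mathbf x_j+\mathbf z)\le kD.\tag{5}
$$

We now define the incremental distortions. For $\sigma,\tau>0$, let

$$
\mathbf t_j=\mathbf t_j(\sigma,\tau)=(\mathbf s_j+\sqrt\sigma\,\mathbf g_j,\ \mathbf x_j+\sqrt\tau\,\mathbf g_j'),\qquad \mathbf t=\sum_j\mathbf t_j .
$$

The users' average normalized errors are

$$
\alpha(\sigma,\tau)=\frac1{K\sigma}\sum_j\operatorname{mmse}(\mathbf s_j|\mathbf t_j),\qquad
\beta(\sigma,\tau)=\frac1{K\tau}\sum_j\operatorname{mmse}(\mathbf x_j|\mathbf t_j).
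$$

They satisfy $0\le\alpha\le k$ and $0\le\beta\le n$. Informally, they count the dimensions of the source and of the codeword that remain uncertain at the given resolution. The incremental distortions caused by the addition are

$$
\Delta_s=\mathbb E\big\|\mathbb E[\mathbf u|\mathbf t_1,\dots,\mathbf t_K]-\mathbb E[\mathbf u|\mathbf t]\big\|^2,\qquad
\Delta_x=\mathbb E\big\|\mathbb E[\mathbf x|\mathbf t_1,\dots,\mathbf t_K]-\mathbb E[\mathbf x|\mathbf t]\big\|^2 .
$$

## III. Main Results: Outer Bounds Based on Incremental Distortion

### A. Distortion Accumulation

The first theorem shows that the incremental distortion is positive whenever the users' normalized errors grow with the noise level, and that it must be paid for in wasted information.

**Theorem 1 (Distortion Accumulation).** For every code and all $\sigma,\tau>0$,

$$
\frac{\Delta_s}{K\sigma}\ge\alpha(K\sigma,K\tau)-\alpha(\sigma,\tau),\qquad
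\frac{\Delta_x}{K\tau}\ge\beta(K\sigma,K\tau)-\beta(\sigma,\tau).\tag{6}
$$

For every $\rho>0$ and $1/K\le\tau_0\le\tau_1$,

$$
W\ge\int_{\tau_0}^{\tau_1}\Big(\frac{\Delta_s(\rho\tau,\tau)}{K\rho\tau}+\frac{\Delta_x(\rho\tau,\tau)}{K\tau}\Big)\frac{d\tau}{2\tau}.\tag{7}
$$

Consequently, for each $\gamma\in\{\alpha,\beta\}$,

$$
W\ge\int_{\tau_1}^{K\tau_1}\gamma(\rho\tau,\tau)\frac{d\tau}{2\tau}-\int_{\tau_0}^{K\tau_0}\gamma(\rho\tau,\tau)\frac{d\tau}{2\tau}.\tag{8}
$$

*Proof.* See Appendix A-1. ∎

**Remark 1.** By (8), each dimension that is uncertain at a coarse scale and resolved at a fine scale wastes $\frac12\log K$ nats. It matters that (8) holds for $\alpha$ and for $\beta$ separately. In the sum $\alpha+\beta$, a fall in one term could be hidden by a rise in the other.

### B. Outer Bounds on the Distortion

**Theorem 2 (Outer Bound).** Let $P\ge1$ and $D^*(P,\ell)<D\le1$, and put

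$$
\xi=\log\frac{D(1+KP)^\ell}{K}.
$$

Then

$$
\xi\ge(1-\ell)\log K-2\sqrt{(K-1)D}.\tag{9}
$$

If $\ell>1$, then

$$
\xi\ge\log K-3(K-1)\Big(\frac{\ell DP}{K}\Big)^{1/3}.\tag{10}
$$

If $J=\big\lfloor\frac{\log(DP)}{2\log K}\big\rfloor\ge1$, then, with $\Gamma=\log\big(2D(1+P)^\ell\big)$,

$$
\xi\ge\ell\log K-\frac{2\Gamma+\ell\log2}{J}.\tag{11}
$$

*Proof sketch.* The full proof is in Appendix A-2. By (4), $\xi\ge2W/k$, so it suffices to bound $W$. A good code has $D$ of order $P^{-\ell}$.

If $\ell>1$, then $DP\to0$. There is then a ray on which the codeword is drowned in noise while the source is still seen accurately, so that $\alpha\approx k$ at the coarse end. At the fine end, the codeword determines the source, so $\alpha\approx0$. This gives (10).

If $\ell<1$, then $DP\to\infty$ and the roles are exchanged: $\beta$ falls from about $n$ to about $0$. This gives (11). Finally, (9) charges for the $k-n$ source dimensions that the channel cannot carry in analog form. ∎

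### C. Comparison With the Cut-Set Bound

Dropping $W$ from (4), and applying (2) to (5), give the two cut-set bounds

$$
D^*(P,\ell)\ge\max\{K(1+KP)^{-\ell},\ (1+P)^{-\ell}\}.\tag{12}
$$

The table compares the resulting lower bounds on $\liminf P^\ell D^*$.

| Range | Cut-set bound | Theorem 2 | Ratio |
|---|---|---|---|
| $0<\ell\le\frac12$ | $K^{1-\ell}$ | $K^{2-2\ell}$, from (9) | $K^{1-\ell}$ |
| $\frac12\le\ell<1$ | $K^{1-\ell}$ | $K$, from (11) | $K^{\ell}$ |
| $1<\ell\le2$ | $1$ | $K^{2-\ell}$, from (10) | $K^{2-\ell}$ |

**Remark 2.** At $\ell=1$, the product $DP$ stays of order one, and neither of the two rays exists. This is the source of the discontinuity in (1). The convergence in (1) is not uniform in $\ell$ near $1$.

## IV. Achievable Distortions With Random Lattices

**Theorem 3 (Inner Bound).** If $\ell>1$ and $P^{\ell-1}>K^{(2-\ell)^+}$, then

$$
D^*(P,\ell)\le\Big(P^\ell K^{-(2-\ell)^+}-P\Big)^{-1}.\tag{13}
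$$

If $\ell<1$, then $D^*(P,\ell)\le D$ for every $D\in(1/P,K)$ such that

$$
D\,(P-1/D)^\ell>K^{1+(1-2\ell)^+}.\tag{14}
$$

### A. A Linear Scheme With One Lattice

Each user reduces a linear image of its source modulo a common lattice. It then sends a linear combination of the source and the residue. The receiver decodes one lattice point and estimates the sum linearly. The following lemma reduces the analysis to a Gaussian calculation.

**Lemma 3.** Let $\mathbf A\in\mathbb R^{m\times k}$, $\mathbf B\in\mathbb R^{n\times k}$ and $\mathbf C\in\mathbb R^{n\times m}$ satisfy $\|\mathbf B\|_F^2+\|\mathbf C\|_F^2\le nP$. Let $U\sim\mathcal N(\mathbf 0,K\mathbf I_k)$, $V\sim\mathcal N(\mathbf 0,K\mathbf I_m)$ and $Z\sim\mathcal N(\mathbf 0,\mathbf I_n)$ be independent. Put

$$
Y=\mathbf BU+\mathbf CV+Z,\qquad R=V-\mathbf AU .
$$

If $\det\operatorname{Cov}(R|Y)<1$, then $D^*(P,n/k)\le\frac1k\operatorname{mmse}(U|Y,R)$.

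*Proof.* See Appendix B. ∎

### B. The Proof of Theorem 3

The function $D^*$ is nonincreasing in $\ell$. Both (13) and (14) are continuous in $\ell$, and the conditions are strict. We may therefore take $\ell=n/k$ rational. In both cases we bound the determinant by the product of the diagonal entries.

*Bandwidth expansion.* Let $m=\max\{k,n-k\}$ and $r=n-m$, so that $r\le k$. Choose the matrices so that

$$
R_i=V_i-aU_i\ \ (i\le k),\qquad R_i=V_i\ \ (k<i\le m),
$$

$$
Y=\sqrt P\,(U_1,\dots,U_r,V_1,\dots,V_m)+Z .
$$

The power constraint holds with equality. The conditional variance $\operatorname{Var}(R_i|Y)$ is less than

- $(1+a^2)/P$ for $i\le r$;
- $1/P+a^2K\le(1+a^2)K$ for $r<i\le k$;
- $1/P$ for $k<i\le m$.

Therefore

$$
\det\operatorname{Cov}(R|Y)<(1+a^2)^k\,K^{k-r}\,P^{-(n-k)}.
$$

Since $(k-r)/k=(2-\ell)^+$, we may take $1+a^2=P^{\ell-1}K^{-(2-\ell)^+}$. Now $U_i=(V_i-R_i)/a$, and $Y$ gives $V_i$ with error at most $1/P$. The distortion is at most $1/(Pa^2)$, which is (13).

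*Bandwidth compression.* Let $m=\max\{n,k-n\}$, and define $a,b>0$ by $1+a^2=1+Kb^2=K/D$. Then $b^2<1/D<P$. The first $k-n$ source coordinates are quantized, and the last $n$ are sent in analog form underneath them:

$$
R_i=V_i-aU_i\ \ (i\le k-n),\qquad R_i=V_i\ \ (k-n<i\le m),
$$

$$
Y_i=\theta_iR_i+b\,U_{k-n+i}+Z_i\qquad(i\le n).
$$

Take $\theta_i^2=(P-b^2)/(1+a^2)$ for $i\le k-n$, and $\theta_i^2=P-b^2$ otherwise. Each channel coordinate then has power $P$.

For $i\le n$ we have $\operatorname{Var}(R_i|Y)<(1+Kb^2)/\theta_i^2$. For $n<i\le m$ we have $\operatorname{Var}(R_i)=K(1+a^2)$. Therefore

$$
\det\operatorname{Cov}(R|Y)<(K/D)^k\,K^{(k-2n)^+}(P-b^2)^{-n},
$$

which is less than $1$ by (14). A quantized coordinate is estimated from $R_i$ with error $K/(1+a^2)=D$. An analog coordinate is estimated from $Y_i-\theta_iR_i$ with error $K/(1+Kb^2)=D$. ∎

### C. The Inner and Outer Bounds Meet

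**Theorem 4 (High-SNR Distortion).** Equation (1) holds for every $K\ge2$ and every $\ell>0$.

*Proof.* For $\ell>1$, the upper bound follows from (13). For $\ell<1$ and any $A>c_K(\ell)$, the choice $D=AP^{-\ell}$ satisfies (14) for all large $P$. For $\ell=1$, sending $\mathbf x_j=\sqrt P\,\mathbf s_j$ gives distortion $K/(1+KP)$.

For the lower bound, (12) covers $\ell=1$ and $\ell\ge2$. In the other cases, fix $A>\liminf P^\ell D^*$. Apply Theorem 2 with $D=AP^{-\ell}$ along a sequence $P\to\infty$ on which $D>D^*$. Then $\xi\to\log(AK^{\ell-1})$.

If $\ell<1$, then $D\to0$, $\Gamma\to\log(2A)$ and $J\to\infty$. Bounds (9) and (11) give $AK^{\ell-1}\ge K^{\max\{1-\ell,\ell\}}$. If $1<\ell<2$, then $DP\to0$, and (10) gives $AK^{\ell-1}\ge K$. In each case $A\ge c_K(\ell)$. ∎

## V. Extension to Many Users

When $K$ is large and $\ell$ is small, the natural question is what fraction $1-D^*/K$ of the variance can be recovered. Uncoded transmission of part of the source recovers a fraction close to $\ell$. The cut-set bounds do not exclude a fraction close to $1$. Applying Lemma 1 to groups of users gives a much stronger bound.

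**Theorem 5 (Outer Bound for Many Users).** For all $K$, $P$ and $\ell$,

$$
\Big(1-\frac{D^*(P,\ell)}K\Big)\log\frac K4\le 1+\ell\log(K+K^2P).\tag{15}
$$

*Proof.* See Appendix C. ∎

**Theorem 6 (Many-User Distortion).** Fix $\ell>0$. If $K\to\infty$ and $P\to\infty$ with $\log P/\log K\to\zeta\in[0,\infty)$, then

$$
\frac{D^*(P,\ell)}K\to\big(1-\ell(2+\zeta)\big)^+ .
$$

*Proof.* The lower bound follows on dividing (15) by $\log K$.

For the upper bound, let $\ell'=\frac12$ if $\zeta=0$. Otherwise, pick any $\ell'\in(\frac1{2+\zeta},\frac12]$. For fixed $\delta\in(0,1)$ and $D=\delta K$, condition (14) at ratio $\ell'$ reads

$$
\delta\Big(P-\frac1{\delta K}\Big)^{\ell'}>K^{1-2\ell'}.
$$

This holds eventually, so $D^*(P,\ell')/K\to0$. If $\ell\ge\ell'$, we are done. Otherwise, code a fraction $\ell/\ell'$ of the source coordinates at ratio $\ell'$ and estimate the rest by zero. This gives $\limsup D^*/K\le1-\ell/\ell'$. When $\zeta>0$, let $\ell'$ decrease to $1/(2+\zeta)$. ∎

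**Remark 3.** In this limit, each channel use carries $2+\zeta$ coordinates of the sum. Uncoded transmission carries one, so it loses at least a factor of two when bandwidth is scarce.

## VI. Conclusions

We have found the optimal distortion for computing a Gaussian sum over a Gaussian multiple-access channel, at every bandwidth ratio, in the high-SNR and many-user limits. Although the channel adds its inputs for free, distortion accumulation makes the cut-set bounds loose at high SNR for every ratio below two except the matched one.

Theorems 2, 3 and 5 apply at finite parameters, but they do not determine $D^*$ there. Natural next questions are the shape of the transition near $\ell=1$, the many-user limit at fixed SNR, and weighted sums with unequal powers.

## Appendix A: Proofs for Section III

### 1. Proof of Theorem 1

By Lemma 1,

$$
\operatorname{mmse}(\mathbf u|\mathbf t)=K\sigma\,\alpha(\sigma,\tau)+\Delta_s,\qquad
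\operatorname{mmse}(\mathbf x|\mathbf t)=K\tau\,\beta(\sigma,\tau)+\Delta_x.\tag{16}
$$

The noise in $\mathbf t$ has variances $(K\sigma,K\tau)$. Revealing all sources except $\mathbf s_j$ therefore gives

$$
\operatorname{mmse}(\mathbf u|\mathbf t)\ge\operatorname{mmse}\big(\mathbf s_j\,|\,\mathbf t_j(K\sigma,K\tau)\big).
$$

The average of the right side over $j$ is $K\sigma\,\alpha(K\sigma,K\tau)$. With (16), this proves the first part of (6). The same argument with $\mathbf x$ in place of $\mathbf u$ proves the second.

Define

$$
\Phi(\sigma,\tau)=h(\mathbf t)-\frac1K\sum_jh(\mathbf t_j)-\frac{k+n}2\log K .
$$

By (3), $\Phi\ge0$. By Lemma 2 and (16),

$$
2\sigma\frac{\partial\Phi}{\partial\sigma}=-\frac{\Delta_s}{K\sigma},\qquad
2\tau\frac{\partial\Phi}{\partial\tau}=-\frac{\Delta_x}{K\tau}.\tag{17}
$$

In particular, $\Phi$ is nonincreasing in both arguments.

The entropies in $\Phi$ are continuous as $\sigma\downarrow0$. To see this, write each as the sum of its two marginal entropies minus a mutual information. That mutual information converges, by data processing and lower semicontinuity.

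At $(\sigma,\tau)=(0,1/K)$, the vector $\mathbf t$ has the law of $(\mathbf u,\mathbf y)$. Moreover,

$$
h(\mathbf t_j)=h(\mathbf s_j)+h(\mathbf z)-\frac n2\log K=h(\mathbf u)+h(\mathbf z)-\frac{k+n}2\log K .
$$

Hence $\Phi(0,1/K)=h(\mathbf y|\mathbf u)-h(\mathbf z)=W$, and so

$$
W\ge\Phi(\sigma,\tau)\qquad\text{for all }\sigma>0,\ \tau\ge1/K.\tag{18}
$$

It follows that $W\ge\Phi(\rho\tau_0,\tau_0)-\Phi(\rho\tau_1,\tau_1)$. Integrating (17) along the ray gives (7).

Both terms in (7) are nonnegative. Discard one of them and apply (6) to the other:

$$
W\ge\int_{\tau_0}^{\tau_1}\big[\gamma(K\rho\tau,K\tau)-\gamma(\rho\tau,\tau)\big]\frac{d\tau}{2\tau}.
$$

A change of variable in the first term gives (8). ∎

### 2. Proof of Theorem 2

Take a code with distortion at most $D$. By repeating it and appending idle channel uses, we can bring $n/k$ arbitrarily close to $\ell$. The claimed inequalities are continuous in $\ell$, so we may assume $n=\ell k$.

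By (4), $\xi\ge2W/k$. By (5),

$$
\alpha(\sigma,\tau)\le kD/\sigma\qquad\text{for }\tau\le1.\tag{19}
$$

*Proof of (9).* Evaluate (18) at $(\sigma/K,1/K)$, where we may take $\mathbf t=(\mathbf u+\sqrt\sigma\,\mathbf g,\ \mathbf y)$. Let $\mathbf s_{-j}$ denote all sources except $\mathbf s_j$. Then

$$
h(\mathbf t)-h(\mathbf t_j(\sigma,1))=I(\mathbf s_{-j};\mathbf t)\ge I(\mathbf s_{-j};\mathbf u+\sqrt\sigma\,\mathbf g)=\frac k2\log\frac{K+\sigma}{1+\sigma}\ge\frac k2(\log K-\sigma).
$$

Entropy increases with $\tau$. Lemma 2 and (19) therefore give

$$
\frac1K\sum_j\Big[h(\mathbf t_j(\sigma,1))-h\big(\mathbf t_j(\tfrac\sigma K,\tfrac1K)\big)\Big]
\ge\int_{\sigma/K}^{\sigma}\big(k-\alpha(v,1)\big)\frac{dv}{2v}
\ge\frac k2\Big(\log K-\frac{(K-1)D}\sigma\Big).
$$

Add the two bounds and subtract $\frac{k+n}2\log K$:

$$
\frac{2W}k\ge(1-\ell)\log K-\sigma-\frac{(K-1)D}\sigma .
$$

Choose $\sigma=\sqrt{(K-1)D}$.

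*Proof of (10).* The maximum-entropy bound gives

$$
I(\mathbf s_j;\mathbf t_j)\le\frac k2\log\Big(1+\frac1\sigma\Big)+\frac n2\log\Big(1+\frac P\tau\Big).
$$

By (2), it follows that

$$
\alpha(\sigma,\tau)\ge\frac{k}{(1+\sigma)(1+P/\tau)^\ell}\ge k\Big(1-\sigma-\frac{\ell P}\tau\Big).
$$

Apply (8) with $\gamma=\alpha$ and $\tau_0=1/K$. Use the last inequality in the first integral and (19) in the second:

$$
\frac{2W}k\ge\log K-(K-1)\Big(\rho\tau_1+\frac{\ell P}{K\tau_1}+\frac D\rho\Big).
$$

Let $\theta=(\ell DP/K)^{1/3}$. If $\theta\ge1$, the right side of (10) is negative, and (10) follows from $W\ge0$. Otherwise, take $\rho=D/\theta$ and $\tau_1=\ell P/(K\theta)\ge1/K$. Each of the three terms in parentheses then equals $\theta$.

*Proof of (11).* Let $Q=K^J$ and $\rho=Q/P$. Then $Q^2\le DP\le P$. Hence $\rho\tau\le D$ for $\tau\le Q$, and $\rho\tau\ge1$ for $\tau\ge P/Q$.

Apply (8) with $\gamma=\beta$, $\tau_0=K^i$ and $\tau_1=K^iP/Q$, and sum over $i=0,\dots,J-1$. Since $\beta$ is nondecreasing in $\sigma$,

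$$
JW\ge\int_{P/Q}^{P}\beta(1,\tau)\frac{d\tau}{2\tau}-\int_1^Q\beta(D,\tau)\frac{d\tau}{2\tau}.\tag{20}
$$

Define

$$
H(\sigma,\tau)=\frac1K\sum_jI\big(\mathbf x_j;\ \mathbf x_j+\sqrt\tau\,\mathbf g'\ \big|\ \mathbf s_j+\sqrt\sigma\,\mathbf g\big)\ge0 .
$$

Lemma 2 gives $2\tau\,\partial H/\partial\tau=-\beta$. By the chain rule,

$$
H(\sigma,1)=\frac1K\sum_j\Big[I(\mathbf s_j;\mathbf x_j+\mathbf z)-I(\mathbf s_j+\sqrt\sigma\,\mathbf g;\ \mathbf x_j+\mathbf z)\Big].\tag{21}
$$

By (5), the vector $\mathbf s_j+\sqrt D\,\mathbf g$ can be estimated from $\mathbf x_j+\mathbf z$ with error at most $2kD$. Thus, by (2) and (21), the second integral in (20) is at most

$$
H(D,1)\le\frac n2\log(1+P)-\frac k2\log\frac{1+D}{2D}\le\frac k2\Gamma .
$$

The first integral in (20) equals $H(1,P/Q)-H(1,P)$. We bound it with three estimates.

- By (2), (5), (21) and $I(\mathbf s_j+\mathbf g;\mathbf s_j)=\frac k2\log2$, we have $H(1,1)\ge-\frac k2\log(2D)$.
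- Since $\beta\le n$, we have $H(1,P/Q)\ge H(1,1)-\frac n2\log(P/Q)$.
- By the power constraint, $H(1,P)\le\frac n2\log2$.

The first integral is therefore at least $\frac n2\log Q-\frac k2(\Gamma+\ell\log2)$. Substitute both bounds into (20) and use $\log Q=J\log K$ to obtain (11). ∎

## Appendix B: Proof of Lemma 3

Apply all matrices blockwise to $N$ blocks, and let $L=Nm$. The matrix $\boldsymbol\Sigma=\operatorname{Cov}(R|Y)$ is positive definite, because $\operatorname{Cov}(V|U,Y)$ is. Choose $\eta>0$ with $(1+\eta)^m\det\boldsymbol\Sigma<1$, and let $\epsilon>0$ be small.

Draw a lattice $\Lambda\subset\mathbb R^L$ from the invariant probability measure on lattices of covolume $v_0=(2\pi e)^{L/2}e^{-\epsilon L}$. This measure is rotation invariant. Siegel's mean value theorem [20] states that, for $L\ge2$ and nonnegative integrable $f$,

$$
\mathbb E\sum_{\lambda\in\Lambda\setminus\{\mathbf 0\}}f(\lambda)=\frac1{v_0}\int f.\tag{22}
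$$

**Encoding.** Let $\mathbf d_1,\dots,\mathbf d_K$ be independent dithers, uniform modulo $\Lambda$. Let $\mathcal B$ be the centered ball of radius $\sqrt L$. User $j$ picks $\mathbf e_j$ uniformly from $(\mathbf A\mathbf s_j+\mathbf d_j+\Lambda)\cap\mathcal B$. If this set is empty, encoding fails and $\mathbf e_j=\mathbf 0$. The user sends $\mathbf x_j=\mathbf B\mathbf s_j+\mathbf C\mathbf e_j$.

The number $\nu$ of candidates satisfies $\mathbb E\nu=\operatorname{vol}(\mathcal B)/v_0=e^{\epsilon L-o(L)}$. By (22), $\mathbb E[\nu(\nu-1)]=(\mathbb E\nu)^2$. Chebyshev's inequality gives $\Pr(\nu=0)\le1/\mathbb E\nu\to0$.

Given $\Lambda$, the $\mathbf e_j$ are independent, symmetric about zero, and independent of the sources and the noise. By rotation invariance, their unconditional covariance is $\kappa\mathbf I_L$ for some $\kappa\le1$. The power constraint therefore holds on average.

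Given $\Lambda$, the law of $\mathbf e_j$, restricted to the event of success, has density at most $\mathbf 1_{\mathcal B}/v_0$. This is at most $e^{\epsilon L}$ times the standard Gaussian density.

**Decoding.** Put $\mathbf v=\sum_j\mathbf e_j$ and $\mathbf r=\mathbf v-\mathbf A\mathbf u$. If all encoders succeed, then $\mathbf r\in\sum_j\mathbf d_j+\Lambda$. Define $\mathbf F$ by $\mathbb E[R|Y]=\mathbf FY$, and let

$$
\mathbf w=\mathbf r-\mathbf F\mathbf y,\qquad
\mathcal E=\{\mathbf w':\ \mathbf w'^{\top}(\mathbf I_N\otimes\boldsymbol\Sigma^{-1})\mathbf w'\le(1+\eta)L\}.
$$

The receiver looks for a unique point of $\sum_j\mathbf d_j+\Lambda$ in $\mathbf F\mathbf y+\mathcal E$. It errs only if $\mathbf w\notin\mathcal E$, or if $\mathbf w+\lambda\in\mathcal E$ for some nonzero $\lambda\in\Lambda$.

Replace the $\mathbf e_j$ by standard Gaussian vectors, at the cost of a factor $e^{K\epsilon L}$. Then $\mathbf w\sim\mathcal N(\mathbf 0,\mathbf I_N\otimes\boldsymbol\Sigma)$, independently of $\Lambda$. Also,

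$$
\operatorname{vol}(\mathcal E)\le\big(2\pi e(1+\eta)\big)^{L/2}(\det\boldsymbol\Sigma)^{N/2}.
$$

By the Chernoff bound and (22), the probability that encoding succeeds and decoding fails is at most

$$
e^{K\epsilon L}\Big[e^{-L(\eta-\log(1+\eta))/2}+e^{\epsilon L}\big((1+\eta)^m\det\boldsymbol\Sigma\big)^{N/2}\Big].
$$

For small enough $\epsilon$, this tends to zero.

**Distortion.** The receiver applies the linear estimator $\mathbb E[U|Y,R]$ to $\mathbf y$ and the decoded point. It then projects the result onto the centered ball of squared radius $2KNk$.

With the true $\mathbf r$, the error of the linear estimate is a linear function of the uncorrelated vectors $\mathbf u$, $\mathbf v$ and $\mathbf z$. Since $\kappa\le1$, its second moment is at most $N\operatorname{mmse}(U|Y,R)$.

If $\mathbf r$ is decoded correctly and $\mathbf u$ lies in the ball, the projection cannot increase the error. The complementary event has vanishing probability, and on it the squared error is at most $2\|\mathbf u\|^2+4KNk$. By Cauchy–Schwarz, its contribution is $o(N)$.

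**Removing the randomness.** Concatenate many independent realizations of the lattice, the dithers and the encoders' random seeds. Keep a small fixed fraction of the blocks silent, and estimate those blocks by zero. By the law of large numbers, some realization meets all $K$ power constraints and has distortion arbitrarily close to the stated bound, or below it. ∎

## Appendix C: Proof of Theorem 5

Take a code with $n\le\ell k$ and distortion $\delta K$. We may assume $\delta\le1$. Split the noise as $\mathbf z=\sum_j\mathbf z_j$, with independent $\mathbf z_j\sim\mathcal N(\mathbf 0,\mathbf I_n/K)$. For a set $\mathcal A$ of users, put

$$
\mathbf y_{\mathcal A}=\sum_{j\in\mathcal A}(\mathbf x_j+\mathbf z_j),\qquad
\mathbf u_{\mathcal A}=\sum_{j\in\mathcal A}\mathbf s_j .
$$

Let $h_i$ be the average of $h(\mathbf y_{\mathcal A})$ over all sets of size $i$. The sequence $h_i$ is nondecreasing.

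Fix $2\le i\le K/2$. For $|\mathcal A|=i$ and $j\in\mathcal A$, data processing and (2) give

$$
h(\mathbf y_{\mathcal A})-h(\mathbf y_{\mathcal A\setminus\{j\}})=I(\mathbf x_j+\mathbf z_j;\mathbf y_{\mathcal A})\ge I(\mathbf s_j;\mathbf y_{\mathcal A})\ge\tfrac12\mathbb E\big\|\mathbb E[\mathbf s_j|\mathbf y_{\mathcal A}]\big\|^2 .
$$

By convexity, the average of the right side over $j\in\mathcal A$ is at least

$$
\frac{\mathbb E\|\mathbb E[\mathbf u_{\mathcal A}|\mathbf y_{\mathcal A}]\|^2}{2i^2}
=\frac{ik-\operatorname{mmse}(\mathbf u_{\mathcal A}|\mathbf y_{\mathcal A})}{2i^2}.
$$

Now partition the users at random into $q=\lfloor K/i\rfloor$ groups of size $i$ and one remainder group. The output $\mathbf y$ is the sum of the group outputs. By Lemma 1, the errors of the groups add up to at most $k\delta K$. Hence the average of $\operatorname{mmse}(\mathbf u_{\mathcal A}|\mathbf y_{\mathcal A})$ over sets of size $i$ is at most

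$$
\frac{k\delta K}{q}\le\frac{ik\delta K}{K-i}\le ik\Big(\delta+\frac{2i}K\Big).
$$

It follows that

$$
h_i-h_{i-1}\ge\frac k2\Big(\frac{1-\delta}i-\frac2K\Big).
$$

Sum over $2\le i\le K/2$, using $\sum_{2\le i\le K/2}1/i\ge\log(K/4)$:

$$
h_K-h_1\ge\frac k2\Big((1-\delta)\log\frac K4-1\Big).
$$

On the other hand, $h_K\le\frac n2\log\big(2\pi e(1+KP)\big)$ and $h_1\ge\frac n2\log(2\pi e/K)$. Combining these bounds and letting $\delta K$ approach $D^*$ gives (15). ∎
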